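\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}
\newtheorem{claim}{Claim}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\mst}{\operatorname{mst}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}

\title{A Dichotomy and Tight Approximation Bounds\\ for TSP on Non-Metric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Traveling Salesman Problem (TSP) has a constant approximation ratio on metric graphs and none on general graphs. Parameterized algorithms bridge this gap when a few vertices account for all violations of the triangle inequality. We study violations that are spread over the whole graph. Call an edge \emph{heavy} if it is longer than a shortest path between its ends, and let $k$ be the size of a largest clique of heavy edges. For every fixed $k\geq2$, we give a randomized polynomial-time $O(\log k)$-approximation algorithm, and we show that approximating within some factor $\Omega(\log k)$ is NP-hard. The number and the weights of the heavy edges are unrestricted. The same ratio holds in the presence of any fixed number of additional vertices with arbitrary incident weights. We also obtain a dichotomy: unless $\mathrm P=\mathrm{NP}$, a hereditary class of heavy-edge patterns permits a constant approximation ratio if and only if it excludes some clique.
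\end{abstract}

\section{Introduction}
In the Traveling Salesman Problem (TSP), the input is a complete graph $G=(V,E,w)$ on $n$ vertices with non-negative edge weights, and the task is to find a Hamiltonian cycle of least weight. If $w$ is a metric, a ratio of $1.5$ is classical~\cite{chr,ser}, and slightly smaller ratios are known~\cite{kko}. For arbitrary $w$, no constant ratio is possible unless $\mathrm P=\mathrm{NP}$~\cite{sg}. This raises the question of how much of the triangle inequality an approximation algorithm needs. Earlier work has approached it in two ways.

The first way limits the \emph{size} of each violation. If $w(a,c)\leq\tau(w(a,b)+w(b,c))$ for all $a,b,c$, then a ratio of $4\tau$ can be achieved~\cite{bc}.

The second way allows violations of any size and limits \emph{where} they occur. Zhou et al.~\cite{zlg} and Bampis et al.~\cite{bex} designed fixed-parameter tractable (FPT) approximation algorithms of this kind. The usual parameters are $p$, the number of vertices that lie in violating triangles, and $q$, the number of vertices that must be deleted to leave a metric. Zhao, Sheng and Xiao~\cite{zsx} obtained FPT ratios of $1.5$ for $p$ and $3$ for $q$, and asked for further parameters that measure the distance from a metric. A related model is the \emph{biased TSP}, in which a metric is divided into regions and the edges between regions are inflated arbitrarily. For two regions, Mohan et al.~\cite{mrm} gave a ratio of $3.5$, which was recently reduced to below $3$~\cite{zdhs}. Constant ratios for a fixed number of regions appear in~\cite{zsk}.

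In each model of the second kind, the graph consists of a bounded number of metric pieces and exceptional vertices. This paper considers arbitrary patterns of violations and determines which of them permit a constant ratio.

\subsection{Our Results}
An edge is \emph{heavy} if its weight exceeds the shortest-path distance between its ends. These are the edges that must change when the weights are repaired to a metric by decreases only~\cite{gj}. The \emph{heavy graph} consists of the heavy edges and their ends. Our parameter $k$ is its clique number, with $k=1$ for metric graphs.

We have $k\leq\max\{p,1\}$, and for the biased TSP, $k$ is at most the number of regions. On the other hand, $k$ can be small when $p$ and $q$ are large. If a perfect matching has weight $3$ and all other edges have weight $1$, then $k=2$, while $p=n$ and $q=n/2$. More generally, $k\leq2$ whenever the edges of a triangle-free graph are inflated in a metric.

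We first give a simple deterministic $O(k^4)$-approximation algorithm with running time $n^{O(k^4)}$ (Theorem~\ref{t1}). It yields a dichotomy (Theorem~\ref{t2}): assuming $\mathrm P\neq\mathrm{NP}$, TSP with heavy graphs from a hereditary class has a constant ratio exactly when the class has bounded clique number.

Our main result determines the best ratio up to an absolute constant factor. It is $\Theta(\log k)$ (Theorems~\ref{t3} and~\ref{t4}). The algorithm is randomized and runs in polynomial time for each fixed $k$. It also applies if the bound $k$ holds only after $q$ vertices are deleted, and its ratio does not depend on $q$. The lower bound already holds for the biased TSP with $k$ regions, so the best ratio for that problem is $\Theta(\log k)$ as well.

Table~\ref{res} compares these results with earlier ones. Our algorithms are not FPT, because the exponent of the running time depends on the parameters. We have not optimized constants, and for $k=1$ the ratios in~\cite{zsx} are better.

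\begin{table}[t]
\centering\small
\begin{tabular}{c|ccc}
\toprule
\textbf{Parameter} & \textbf{Approximation} & \textbf{Running Time} & \textbf{Reference}\\
\midrule
$p$ & $1.5$ & $2^{O(p\log p)}\cdot n^{O(1)}$ & \cite{zsx}\\
$q$ & $3$ & $2^{O(q\log q)}\cdot n^{O(1)}$ & \cite{zsx}\\
$q$ & $\alpha+\varepsilon$ & $n^{O(q/\varepsilon)}$ & \cite{zsx}\\
two regions & $2\alpha+\varepsilon$ & polynomial for fixed $\varepsilon$ & \cite{zdhs}\\
\midrule
$k$ & $16k^4+1$ & $n^{O(k^4)}$ & \textbf{Theorem~\ref{t1}}\\
$k$ & $\Omega(\log k)$ is NP-hard & -- & \textbf{Theorem~\ref{t3}}\\
$k$ after $q$ deletions & $O(\log(k+1))$ & $|G|^{\mathrm{poly}(k+q)}$, randomized & \textbf{Theorem~\ref{t4}}\\
\bottomrule
\end{tabular}
\caption{Results for TSP on non-metric graphs. Here $\alpha$ is the ratio for metric TSP and $|G|$ is the input size.}
\label{res}
\end{table}

The closest unweighted result is that Hamiltonicity is tractable in graphs of bounded independence number, due to Jedli\v{c}kov\'a and Kratochv\'il~\cite{jk} and to Fomin et al.~\cite{fgjkss}. Our proofs do not use it. They do borrow several ideas from approximation schemes: patching a tour~\cite{aro}, splitting off dense balls~\cite{bgk}, and paying separately for a light set of edges~\cite{kle}. Other tools are credited where they appear.

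\section{Preliminary}
The weights are symmetric non-negative integers. A \emph{tour} is a Hamiltonian cycle of $G$. We fix an optimal tour $T^*$ and write $\OPT=w(T^*)$.

Let $V=V_g\cup V_b$, where $V_b$ is a set of $q\geq0$ \emph{bad} vertices and $V_g\neq\emptyset$ is the set of \emph{good} vertices. Let $d$ be the shortest-path distance in $G[V_g]$. An edge $uv$ between good vertices is \emph{tight} if $w(u,v)=d(u,v)$, and \emph{heavy} otherwise. Our only assumption on the weights is the following.

\begin{property}\label{prop}
Any $k+1$ good vertices span a tight edge.
\end{property}

For example, suppose that $q=0$ and $v$ lies in no violating triangle. Every path starting at $v$ can be shortcut, one vertex at a time, to a single edge. Hence all edges at $v$ are tight, which gives the bound $k\leq\max\{p,1\}$ stated above.

A \emph{network} $N$ is a connected graph with edge lengths $\ell$ in which every node has a \emph{position} in $V_g$. We apply $d$ to nodes through their positions. We require that $\ell(xy)\geq d(x,y)$ for every edge $xy$, and that each good vertex is a node positioned at itself. For a set $A$ of nodes, $\diam(A)$ and $\mst(A)$ denote its diameter and its minimum spanning tree weight under $d$. By doubling and shortcutting, every connected subgraph containing $A$ has length at least $\mst(A)/2$. For the same reason, $\mst(A)\leq2\mst(B)$ for $A\subseteq B$.

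A \emph{routed tour} in $N$ is a tour $T$ whose edges are all tight or in $T^*$, together with a $u$--$v$ walk in $N$ for each edge $uv$ of $T$ between good vertices. The \emph{load} of an edge of $N$ is the number of times these walks traverse it. The \emph{length} $\ell(T)$ is the total length of the walks. A tight edge weighs at most the length of its walk, so
\begin{equation}\label{eq:cost}
w(T)\leq\OPT+\ell(T).
\end{equation}

A \emph{decomposition} of a set is obtained by splitting it into two non-empty parts and continuing recursively until only singletons remain. An edge \emph{leaves} a set if exactly one of its ends is in the set. To \emph{guess} a value means to try all possibilities and keep the best tour. Throughout, we put
\[
\kappa=8k^4 .
\]

\section{TSP Parameterized by $k$}
The theorems of this section concern the case $q=0$. The three lemmas hold for every $q$ and are used again in Section~\ref{sec:main}.

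\subsection{The First Algorithm}
In this subsection, we give a $(16k^4+1)$-approximation algorithm (ALG.1).

A shortest closed walk through a set of terminals never needs an edge more than twice. We show that a similar bound holds for routed tours, with $\kappa$ in place of $2$, although shortcuts are no longer available. ALG.1 takes a short path as the network, and uses dynamic programming to search the tours that cross each edge of the path at most $\kappa$ times. See Algorithm~\ref{alg1}.

\begin{algorithm}[ht]
\caption{ALG.1}\label{alg1}
\textbf{Input:} An instance $G=(V,E,w)$ and $k$.\\
\textbf{Output:} A tour.
\begin{algorithmic}[1]
\State Let $v_1,\dots,v_n$ be a preorder of a minimum spanning tree of $(V,d)$.
\State Let $\cS$ consist of all singletons and all prefixes $\{v_1,\dots,v_i\}$.
\State Return $\mathrm{DP}(\cS,\kappa)$ (see Lemma~\ref{l:dp}).
\end{algorithmic}
\end{algorithm}

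\begin{lemma}\label{l:exchange}
Orient a tour $T$, and let $(a_1,b_1),\dots,(a_t,b_t)$ be $t=4k^4$ distinct arcs of $T$ between good vertices. We can delete four of these arcs and obtain a tour again by adding a tight perfect matching on their four tails and a tight perfect matching on their four heads.
\end{lemma}
\begin{proof}
Define graphs $A$ and $B$ on $\{1,\dots,t\}$, where $ij\in A$ if $a_ia_j$ is tight and $ij\in B$ if $b_ib_j$ is tight. By Property~\ref{prop} and Tur\'an's theorem, any $s$ indices span at least $s(s-k)/(2k)$ edges in each graph. In particular, $A$ has average degree at least $t/k-1\geq3k^3$.

Count the pairs $(x,yy')$ in which $yy'\in B$ and both $y$ and $y'$ are $A$-neighbors of $x$. By convexity, their number is at least
\[
t\cdot\frac{3k^3(3k^3-k)}{2k}\geq3k^5t>k\binom t2 .
\]
Hence the ends of some edge $yy'\in B$ have at least $k+1$ common $A$-neighbors. Two of these, $x$ and $x'$, are adjacent in $B$.

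Delete the arcs with indices $x,x',y,y'$. This leaves four paths, possibly single vertices, each running from a head to a tail. Adding $b_xb_{x'}$ and $b_yb_{y'}$ joins them into two paths, which pair up the four tails. The matchings $\{a_xa_y,a_{x'}a_{y'}\}$ and $\{a_xa_{y'},a_{x'}a_y\}$ are both tight. At least one of them differs from that pairing, and it closes the two paths into a tour.
\end{proof}

\begin{lemma}\label{l:load}
Every routed tour in a network can be replaced by one in which all loads are at most $\kappa$ and no load has increased.
\end{lemma}
\begin{proof}
Among the routed tours in which no load has increased, choose one with the least sum of loads. All its walks are paths. Orient the tour, and orient the paths accordingly.

Suppose that an edge $zz'$ has load greater than $\kappa$. Then $4k^4$ paths traverse it in the same direction, say from $z$ to $z'$. Apply Lemma~\ref{l:exchange} to their arcs. Each of the four deleted paths consists of a part from its tail to $z$, the edge $zz'$, and a part from $z'$ to its head. Route each new edge between two tails along their two first parts, and each new edge between two heads along their two last parts. The load of $zz'$ drops by four and all other loads are unchanged, a contradiction.
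\end{proof}

\begin{lemma}\label{l:dp}
Let $\cS$ be a family of subsets of $V$, and let $c\geq2$. Call a tour \emph{admissible} if $V$ has a decomposition into sets of $\cS$, each left by at most $c$ edges of the tour. There is a procedure $\mathrm{DP}(\cS,c)$ that finds a minimum-weight admissible tour, if one exists, in time $|\cS|^{O(1)}n^{O(c)}$.
\end{lemma}
\begin{proof}
A state consists of a set $S\in\cS\setminus\{V\}$, a set $D$ of at most $c$ edges leaving $S$, and a pairing of $D$. A solution for the state is a set of disjoint paths covering $S$ such that every vertex of $S$ has degree two once $D$ is added, and the paths connect the edges of $D$ according to the pairing. There are $|\cS|n^{O(c)}$ states.

Singletons are solved directly. For each larger $S$, in order of size, try every partition of $S$ into $S_1,S_2\in\cS$ and every pair of states for $S_1$ and $S_2$ that agree on the edges between them. Combine the stored solutions with these edges. Discard the result if it contains a cycle or has more than $c$ leaving edges, and store the cheapest result for each state. For $S=V$, accept exactly the results that form a single cycle.

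The outcome of a combination depends only on the two states. By induction along the decomposition of any admissible tour, each stored solution costs at most the corresponding part of that tour.
\end{proof}

\begin{theorem}\label{t1}
For TSP parameterized by $k$, ALG.1 is a $(16k^4+1)$-approximation algorithm with running time $n^{O(k^4)}$.
\end{theorem}
\begin{proof}
The path $v_1\dots v_n$, with lengths $d$, is a network of total length at most $2\mst(V)\leq2\OPT$. Route $T^*$ in it and apply Lemma~\ref{l:load}. By (\ref{eq:cost}), the resulting tour weighs at most $(1+2\kappa)\OPT$. Every tour edge leaving $\{v_1,\dots,v_i\}$ is routed through $v_iv_{i+1}$, so the tour is admissible for $(\cS,\kappa)$. Lemma~\ref{l:dp} completes the proof.
\end{proof}

\subsection{The Lower Bounds}
We first show that a bound on $k$ is necessary. A class of graphs is \emph{hereditary} if it is closed under taking induced subgraphs.

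\begin{theorem}\label{t2}
Assume $\mathrm P\neq\mathrm{NP}$, and let $\mathcal H$ be a hereditary class. TSP on the instances whose heavy graph lies in $\mathcal H$ has a polynomial-time constant-factor approximation algorithm if and only if some complete graph is not in $\mathcal H$.
\end{theorem}
\begin{proof}
If $K_{k+1}\notin\mathcal H$, then Theorem~\ref{t1} applies. Otherwise, let $\rho\geq1$ be an integer, and let $H$ be any graph on $n\geq2$ vertices. Give weight $3$ to its edges and $3\rho n$ to its non-edges, and add one vertex joined to all others with weight $1$. The heavy graph is $K_n\in\mathcal H$. If $H$ has a Hamiltonian path, then $\OPT<3n$, and otherwise $\OPT>3\rho n$. So a $\rho$-approximation decides an NP-complete problem.
\end{proof}

Next, we use a known consequence of the PCP theorem~\cite{almss} and the reduction of Papadimitriou and Yannakakis~\cite{py}; see also~\cite{kmr}. There are constants $\varepsilon_0>0$ and $\Delta\geq2$ such that, given an $n$-vertex graph $H$ of maximum degree at most $\Delta$, it is NP-hard to distinguish the following cases: $H$ is Hamiltonian, or every cyclic order of its vertices has at least $\varepsilon_0n$ consecutive pairs that are non-adjacent.

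\begin{theorem}\label{t3}
For every sufficiently large fixed $k$, it is NP-hard to approximate TSP parameterized by $k$ within any ratio below $\varepsilon_0\lfloor\log_\Delta k\rfloor$. This holds even if the heavy graph has maximum degree less than $k$.
\end{theorem}
\begin{proof}
Put $R=\lfloor\log_\Delta k\rfloor$. Give weight $1$ to the edges of $H$ and weight $R$ to its non-edges. The ends of a heavy edge are at distance at most $R-1$ in $H$, and a ball of this radius has at most $\Delta^R\leq k$ vertices. This proves the degree bound. We have $\OPT=n$ in the first case and $\OPT\geq\varepsilon_0Rn$ in the second.
\end{proof}

These heavy graphs can be colored greedily with $k$ colors. So the instances are also instances of the biased TSP with $k$ regions and base metric $d$.

\section{TSP Parameterized by $k$ and $q$}\label{sec:main}
We now match Theorem~\ref{t3}, for any number $q$ of bad vertices. We assume that $V_b$ is given and that all weights are positive (see Appendix~\ref{app}). Then distinct good vertices are at distance at least $1$, and $\OPT\geq n\geq q+1$.

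Let $C=400$ and $r_i=C^{i-1}$ for $i\geq0$. Let $m\geq1$ be the integer with
\begin{equation}\label{eq:m}
r_m\leq\OPT/(q+1)<r_{m+1}.
\end{equation}
Let $M=(2c_0\kappa)^2$, where $c_0$ is an absolute positive integer fixed in Lemma~\ref{l:length}. All constants hidden in $O(\cdot)$ before that point are absolute and independent of $c_0$.

A set $S$ is \emph{$\sigma$-sparse} if $\mst(A)\leq\sigma\diam(A)$ for every $A\subseteq S$. Since $a$ points at pairwise distances at least $\delta$ have spanning tree weight at least $(a-1)\delta$, we have the following packing bound.

\begin{property}\label{pack}
In a $\sigma$-sparse set, a subset with all pairwise distances in $[\delta,D]$ has at most $1+\sigma D/\delta$ points.
\end{property}

\subsection{The Second Algorithm}
The second algorithm (ALG.2) replaces the path in ALG.1 by a random network $N$, made of sparse pieces that are joined in a tree. In $N$ there is a set $X$ of edges so light that we can afford to use each of them $\kappa$ times. By Lemma~\ref{l:load}, we never need more, so we may treat the edges of $X$ as free. We show that distances then grow by only a factor of $O(\log M)$ in expectation. We also show that a shortest routed tour in $N$ is admissible for a family $\cS$ of polynomial size.

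ALG.2 is given in Algorithm~\ref{alg2}. It calls NETWORK, which in turn calls PARTITION, and then SETS. We treat the three sub-algorithms below.

\begin{algorithm}[ht]
\caption{ALG.2}\label{alg2}
\textbf{Input:} An instance $G=(V_g\cup V_b,E,w)$ and $k$.\\
\textbf{Output:} A tour.
\begin{algorithmic}[1]
\State Guess the integer $m$ in (\ref{eq:m}).
\State Build a network $N$ by calling NETWORK.
\State Obtain a family $\cS$ and an integer $c$ by calling SETS.
\State Return $\mathrm{DP}(\cS,c)$.
\end{algorithmic}
\end{algorithm}

\subsubsection{The sub-algorithm: PARTITION}
PARTITION is ball carving with truncated exponential radii, as in~\cite{bar}. Its input is a set $U$ and a number $\rho>0$ such that every subset of $U$ of diameter at most $\rho$ is $2CM$-sparse.

Put $s=\rho/8$ and $\Lambda=10CM+2$. Choose a maximal set of \emph{centers} in $U$ with pairwise distances greater than $s$, and order it arbitrarily. Each center $z$ independently draws a radius $t_z\in[s,2s]$ with
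\[
\Pr[t_z\geq t]=\frac{\Lambda^{2-t/s}-1}{\Lambda-1}\qquad(s\leq t\leq2s).
\]
Assign each point to the first center $z$ within distance $t_z$ of it. The resulting non-empty classes are the \emph{cells}. They partition $U$ and have diameter at most $\rho$. Let $\nu(A)$ be the number of cells that meet a set $A$.

\begin{lemma}\label{l:part}
Let $A\subseteq U$ be a non-empty set of diameter $D$.
\begin{enumerate}
\item[(a)] If $D\leq\rho/16$, then $\E[\nu(A)-1]=O(\sqrt M\cdot D/\rho)$.
\item[(b)] $\Pr[\nu(A)>1]=O(\log M\cdot D/\rho)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that if $D\leq s$, then
\begin{equation}\label{eq:cells}
\E[\nu(A)-1]\leq2(\Lambda^{D/s}-1).
\end{equation}
Only the centers within distance $2s$ of $A$ matter. They form a set of diameter at most $5s\leq\rho$, so there are at most $\Lambda-1$ of them by Property~\ref{pack}.

Say that $z$ \emph{covers} $A$ if its ball contains $A$, and \emph{cuts} $A$ if its ball meets $A$ without containing it. The function $\varphi(t)=\Pr[t_z\geq t]+1/(\Lambda-1)$ satisfies $\varphi(t)\leq\Lambda^{D/s}\varphi(t+D)$ for all real $t$. With $t=d(z,A)$, we get
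\[
\Pr[z\text{ cuts }A]\leq\varphi(t)-\varphi(t+D)\leq(\Lambda^{D/s}-1)\Big(\Pr[z\text{ covers }A]+\frac1{\Lambda-1}\Big).
\]
Now $\nu(A)-1$ is at most the number of centers that cut $A$ before any center covers it. Multiply the last inequality by the probability that no earlier center covers $A$, and sum over $z$. Each of the two terms in the bracket contributes at most $1$ in total. This proves (\ref{eq:cells}).

For (a), we have $D/s\leq1/2$, and convexity gives $\Lambda^{D/s}-1\leq(2D/s)\sqrt\Lambda$. For (b), if $(D/s)\ln\Lambda\leq1$, then $\Lambda^{D/s}-1\leq2(D/s)\ln\Lambda$. Otherwise the bound is trivial.
\end{proof}

\subsubsection{The sub-algorithm: NETWORK}
NETWORK works in rounds and maintains a set $U_i$ of \emph{sites} with distinct positions. Initially, the sites are the good vertices. Round $i$ removes the surroundings of every ball of radius $r_i$ that has a long spanning tree, and replaces them by new sites called \emph{hubs}. See Algorithm~\ref{alg3}.

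\begin{algorithm}[ht]
\caption{NETWORK}\label{alg3}
\textbf{Input:} The metric $(V_g,d)$ and $m$.\\
\textbf{Output:} A network $N$.
\begin{algorithmic}[1]
\State Set $U_1=V_g$.
\For{$i=1,\dots,m$}
\State Call $x\in U_i$ \emph{dense} if $\mst(\{y\in U_i: d(x,y)\leq r_i\})>Mr_i$.
\State \emph{Promote} each hub of round $i-1$ independently with probability $1/(2C)$.
\State Call the dense sites and the promoted sites \emph{candidates}.
\State Choose a maximal set of candidates with pairwise distances greater than $3r_i$.
\State At the position of each chosen candidate, create a new site, a \emph{hub of round $i$}.
\State Divide $U_i$ into cells by calling PARTITION with $\rho=r_{i-1}$.
\State \emph{Retire} each cell that has a site within distance $4r_i$ of a hub of round $i$.
\State Make the nearest such hub the \emph{parent} of the cell and of all its sites.
\State Let $U_{i+1}$ consist of the unretired sites of $U_i$ and the hubs of round $i$.
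\EndFor
\State Call $U_{m+1}$ the \emph{root cell}, and regard it as retired in round $m+1$.
\State Build $N$ from the retired cells as described below.
\end{algorithmic}
\end{algorithm}

For each retired cell $S$ we build a graph $N_S$, a version of the standard net-based spanner~\cite{ggn}. Let $S_0=S$. Let $S_j$ be a maximal subset of $S_{j-1}$ with pairwise distances at least $2^j$, stopping at the first $j\geq0$ with $2^j>\diam(S)$. Every site of $S$ is within distance $2^{j+1}$ of $S_j$. The nodes of $N_S$ are the pairs $(x,j)$ with $x\in S_j$. Such a node has \emph{level} $j$ and the position of $x$, and we identify $(x,0)$ with $x$. There are two kinds of edges.
\begin{itemize}
\item A \emph{vertical} edge of length $0$ joins $(x,j)$ and $(x,j+1)$.
\item For distinct $x,y\in S$, let $j\geq0$ be least with $d(x,y)\leq2^{j+5}$. If $x,y\in S_j$, a \emph{horizontal} edge of length $d(x,y)$ joins $(x,j)$ and $(y,j)$.
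\end{itemize}

Finally, let $h$ be a hub of round $i$ that is the parent of $t$ cells. We add a path $hh_1\dots h_t$ of length $0$, whose new nodes have the position of $h$. We join $h_a$ to one site of the $a$-th cell by an edge of length $5r_i$. This completes $N$.

The edges added in the last step are bridges, so the graphs $N_S$ are arranged in a tree. The nodes \emph{below} a hub $h$ are those that the bridge $hh_1$ separates from the root cell. Every hub is the parent of the site at whose position it was created. Hence every hub has a good vertex below it.

\begin{lemma}\label{l:basic}
Let $\sigma=2CM+(C+1)(q+1)$.
\begin{enumerate}
\item[(a)] Every site of $U_i$ within distance $r_i$ of a candidate of round $i$ retires in round $i$.
\item[(b)] Every subset of $U_i$ of diameter at most $r_{i-1}$ is $2CM$-sparse, so the calls to PARTITION are valid. Every retired cell is $\sigma$-sparse.
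\item[(c)] Two sites $x,y$ of a retired cell $S$ are joined in $N_S$ by a path of length at most $3d(x,y)$.
\item[(d)] A site retired in round $i\leq m$ is within distance $5r_i$ of its parent, and is joined to it in $N$ by a path of length at most $6r_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Every candidate is within distance $3r_i$ of a hub of round $i$.

(b) We use induction on $i$. The case $i=1$ is trivial, as $r_0<1$. Every position in $U_{i+1}$ also occurs in $U_i$. So it suffices to consider $A\subseteq U_{i+1}$ with $r_{i-1}<\diam(A)\leq r_i$. Such a set contains at most one hub of round $i$, and hence it contains an unretired site $x\in U_i$. By (a), $x$ is not dense. Thus $\mst(A)\leq2Mr_i\leq2CM\diam(A)$.

It remains to consider a subset $A$ of the root cell with $\diam(A)>r_m$. The graph $T^*-V_b$ has at most $q+1$ components. Shortcutting them to the positions of $A$ and joining them gives $\mst(A)\leq\OPT+q\diam(A)$. By (\ref{eq:m}), this is at most $\sigma\diam(A)$.

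(c) We use induction on $\delta=d(x,y)$. If $\delta\leq32$, then $x$ and $y$ are adjacent. Otherwise, choose $j$ with $2^{j+3}<\delta\leq2^{j+4}$, and choose $x',y'\in S_j$ within distance $2^{j+1}<\delta/4$ of $x$ and $y$. Then $d(x',y')\leq3\delta/2\leq2^{j+5}$, so a horizontal edge joins copies of $x'$ and $y'$. The total length is at most $2\cdot3\delta/4+3\delta/2=3\delta$.

(d) The cell has diameter at most $r_{i-1}$ and has a site within distance $4r_i$ of its parent. By (c), there is a path of length at most $3r_{i-1}+5r_i\leq6r_i$.
\end{proof}

Let $A\subseteq U_j$ be a set of diameter at most $r_j$ that is determined before round $j$. For $j\leq i\leq m$, we say that $A$ is \emph{exposed} in round $i$ if some site of $A\cap U_i$ is within distance $5r_i$ of a hub of round $i$. This event is decided before PARTITION is called in that round. If it does not occur, no site of $A$ retires in round $i$. The purpose of promotion is to keep the number of exposures small.

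\begin{lemma}\label{l:expose}
The expected number of rounds in which $A$ is exposed is at most $2C+1$.
\end{lemma}
\begin{proof}
If a hub $h$ exposes $A$ in round $i<m$, then all of $A$ is within distance $6r_i\leq r_{i+1}$ of $h$. With probability $1/(2C)$, independently of the past, $h$ is promoted. By Lemma~\ref{l:basic}(a), all of $A$ has then retired by the end of round $i+1$. The first such success takes at most $2C$ exposures in expectation, and at most one more exposure follows it.
\end{proof}

We now construct the light set $X$, which is used only in the analysis. Let $d_X$ be the distance in $N$ when the edges of $X$ are given length $0$. For a hub $h$ of round $j$, put $r(h)=r_j$.

\begin{lemma}\label{l:light}
There is a random set $X$ of edges of $N$ such that
\begin{enumerate}
\item[(a)] $\E[\ell(X)]=O(\sqrt M)\cdot\E\big[\sum_h r(h)\big]$, where the sum is over all hubs;
\item[(b)] $\E[d_X(u,v)]=O(\log M)\cdot d(u,v)$ for all $u,v\in V_g$.
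\end{enumerate}
\end{lemma}
\begin{proof}
For a hub $h$ of round $j$, let its \emph{cloud} $A_h$ be the set of sites of $U_{j+1}$ within distance $11r_j$ of $h$. Its diameter is at most $22r_j\leq r_{j+1}$. Two hubs of round $j$ are \emph{neighbors} if they are within distance $11r_j$. Lemma~\ref{l:basic}(d) gives the following observation.
\begin{enumerate}
\item[$(*)$] Let $i\leq m$, and let $A\subseteq U_i$ have diameter at most $r_i$. The parents of the sites of $A$ retired in round $i$ are pairwise equal or neighbors. Every other site of $A$ lies in the cloud of each of these parents.
\end{enumerate}

First, we define $X$. For each hub $h$, of round $j$ say, and each $v\in A_h$, we choose a path $P(h,v)$ from $v$ to a node $e(h,v)$. Consider a round $i$ in which some site of $A_h$ retires, and put $A=A_h\cap U_i$. The paths of the sites $v\in A$ retired in this round are as follows.

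\textbf{Case 1: $A$ lies in one cell.} Fix a site of $A$, and end all the paths there. This case includes $i=m+1$.

\textbf{Case 2: $A$ meets several cells and $i=j+1$.} End $P(h,v)$ at the parent of $v$.

\textbf{Case 3: $A$ meets several cells and $i\geq j+2$.} In each retired cell that meets $A$, fix a site of $A$, and end the paths from this cell there. Add to $X$ a shortest path from that site to its parent.

We take each $P(h,v)$ to be a shortest path. By Lemma~\ref{l:basic}(c) and (d),
\begin{equation}\label{eq:P}
\ell(P(h,v))\leq6Cr_j.
\end{equation}
In Cases 2 and 3, if some site of $A$ does not retire in round $i$, we choose one such site $b$ and the parent $g$ of one retired site of $A$. By $(*)$, $b\in A_g$. We add $P(h,b)$ and $P(g,b)$ to $X$.

We also add $P(h,h)$ to $X$ for every hub $h$. Last, for each round, we take a maximal spanning forest of the neighbor relation, orient it arbitrarily, and add $P(h,h')$ for each of its arcs $(h,h')$.

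\begin{claim}\label{c:conn}
Every hub $h$ is connected in $X$ to each of its neighbors and to $e(h,v)$ for every $v\in A_h$.
\end{claim}
\begin{proof}[Claim Proof]
We use downward induction on the round $j$ of $h$. Group the nodes $e(h,v)$ by the round $i>j$ in which $v$ retires. In Case 1, the group is a single node. In Cases 2 and 3, each node of the group equals, or is connected in $X$ to, the parent of the corresponding $v$. These parents are connected in $X$ by $(*)$ and induction. So each group is connected in $X$.

Every group except the last arises from Case 2 or 3, with a surviving site $b$ and a parent $g$ chosen as above. By induction, $g$ is connected to $e(g,b)$. The paths $P(g,b)$ and $P(h,b)$ connect this node to $e(h,b)$, which lies in a later group. Hence all groups are connected to each other, and $P(h,h)$ connects them to $h$. For a forest arc $(h,h')$, the path $P(h,h')$ therefore connects $h'$ to $h$. This gives the statement about neighbors for all hubs of round $j$.
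\end{proof}

Next, we prove (a). Fix a hub $h$ of round $j$. By (\ref{eq:P}), the path $P(h,h)$ and the paths added in Case 2 have total length $O(r_j)$. The forest of round $j$ has fewer arcs than hubs, so it also costs $O(r_j)$ per hub.

In Case 3, we have $\nu(A)\geq2$, and the added paths have length $O(r_i)\cdot(\nu(A)-1)$. Also, $\diam(A)\leq22r_j\leq r_{i-1}/16$ for $i\geq j+2$. Condition on everything before the call to PARTITION in such a round $i$. If $A_h$ is not exposed, nothing is added. Otherwise, by Lemma~\ref{l:part}(a), the expected added length is $O(r_i\sqrt M\,r_j/r_{i-1})=O(\sqrt M\,r_j)$. Summing over the rounds with Lemma~\ref{l:expose}, and then over the hubs, proves (a).

Finally, we prove (b). Let $\delta=d(u,v)\geq1$. Let $j$ be the least index such that $r_j\geq2\delta$ or $j=m+1$. Then $r_{j-1}<2\delta$. Follow parents from $u$ and $v$ to sites $u',v'\in U_j$. By Lemma~\ref{l:basic}(d), each of these two paths has length at most $6\sum_{1\leq i<j}r_i\leq7r_{j-1}<14\delta$. Hence
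\[
d(u',v')\leq\delta+14r_{j-1}\leq29\delta .
\]
If $j=m+1$, Lemma~\ref{l:basic}(c) finishes the proof. Otherwise, $d(u',v')\leq r_j/2+14r_{j-1}\leq r_j$.

Let $i$ be the first round in which $u'$ or $v'$ retires. If they lie in the same cell in that round, then $d_X(u',v')\leq87\delta$. Suppose that they do not, and that $u'$ retires with parent $g$. If $v'$ also retires, then the two parents are connected in $X$, by $(*)$ and Claim~\ref{c:conn}. If $v'$ does not retire, then $v'\in A_g$, and $d_X(v',g)\leq6Cr_i$ by (\ref{eq:P}) and Claim~\ref{c:conn}. In both cases, $d_X(u',v')=O(r_i)$.

By Lemma~\ref{l:part}(b), a round $i$ in which $\{u',v'\}\subseteq U_i$ is exposed separates the pair with conditional probability $O(\log M\cdot\delta/r_{i-1})$. Each exposure thus contributes $O(\delta\log M)$ in expectation, and Lemma~\ref{l:expose} gives (b).
\end{proof}

\begin{lemma}\label{l:length}
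The expected length of a shortest routed tour in $N$ is $O(\log(k+1))\cdot\OPT$.
\end{lemma}
\begin{proof}
Route each edge of $T^*-V_b$ along a path that is shortest for $d_X$, and let $Y$ be the sum of these $d_X$-distances. By Lemma~\ref{l:light}(b), $\E[Y]=O(\log M)\cdot\OPT$. By Lemma~\ref{l:load}, there is a routed tour of length at most $Y+\kappa\ell(X)$. It remains to bound $\E[\ell(X)]$.

Call a hub \emph{dense} if it was created at a dense candidate. Every other hub is created at a promoted hub, and its value of $r$ is $C$ times that of the promoted hub. Promotion has probability $1/(2C)$, so these hubs contribute at most half of $\E[\sum_hr(h)]$. Thus
\begin{equation}\label{eq:prom}
\E\Big[\sum_hr(h)\Big]\leq2\,\E\Big[\sum_{h\text{ dense}}r(h)\Big].
\end{equation}

Let $J$ be the subgraph of $N$ formed by the good vertices and the paths chosen for $T^*$. It has at most $q+1$ components, and $\ell(J)\leq Y+\ell(X)$. For a hub $h$, let $N^h$ consist of the graphs $N_S$ of the cells with parent $h$, together with the edges that join them to $h$. The graphs $N^h$ are edge-disjoint.

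Let $h$ be a dense hub of round $i$, and let $B=\{y\in U_i:d(h,y)\leq r_i\}$. A cell meeting $B$ is at distance more than $2r_i-r_{i-1}>r_i$ from every other hub of round $i$. So all sites of $B$ have parent $h$. Represent each site of $B$ by a good vertex equal to it or below it. Suppose that the representatives lie in $c_h$ components of $J$, and divide $B$ into $c_h$ classes accordingly. A path between the representatives of two sites passes through both sites and stays in $N^h$ between them. Hence each class is connected in $J\cap N^h$. Since $\diam(B)\leq2r_i$, we obtain
\[
Mr_i<\mst(B)\leq2\ell(J\cap N^h)+2r_i(c_h-1).
\]
At most one of the $c_h$ components contains $h$, and the others lie entirely below $h$. Distinct hubs of one round have no common node below them. So the numbers $c_h-1$ sum to at most $q+1$ in each round. By (\ref{eq:m}),
\[
M\sum_{h\text{ dense}}r(h)\leq2\ell(J)+2(q+1)\sum_{i=1}^mr_i\leq2Y+2\ell(X)+3\OPT .
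\]
Together with (\ref{eq:prom}) and Lemma~\ref{l:light}(a), this gives
\[
\E[\ell(X)]\leq\frac{c_0}{\sqrt M}\big(\E[Y]+\E[\ell(X)]+\OPT\big)
\]
for an absolute positive integer $c_0$, independent of $M$. This is the constant in our choice $M=(2c_0\kappa)^2$. All the expectations are finite, so rearranging gives $\kappa\,\E[\ell(X)]\leq\E[Y]+\OPT$. Since $\log M=O(\log(k+1))$, the lemma follows.
\end{proof}

\subsubsection{The sub-algorithm: SETS}
SETS computes a minimum spanning tree $F$ of $N$. Let $L=O(\kappa^2\sigma^2)$ be the integer defined in the next proof. The family $\cS$ consists of $V$, all subsets of $V_b$, and all sets $Z\cap V_g$, where $Z$ is a set of nodes left by at most $L$ edges of $F$. Up to complementation, $Z$ is determined by these edges. Hence $\cS$ can be listed in time $2^q|V(N)|^{O(L)}$. SETS returns $\cS$ and $c=\kappa L+2q$.

The next proof uses separators given by spheres, in the spirit of the theorem that graphs of linear growth have bounded treewidth~\cite{cdg}.

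\begin{lemma}\label{l:adm}
Some shortest routed tour in $N$ is admissible for $(\cS,c)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:load}, there is a shortest routed tour $T$ with all loads at most $\kappa$. Let $\Gamma$ consist of $F$ and all edges of positive load. For a retired cell $S$, put $\Gamma_S=\Gamma\cap N_S$.

\begin{claim}\label{c:light}
For $A\subseteq S$, the edges of $\Gamma_S$ with both ends at positions of $A$ have total length at most $3(\kappa+1)\sigma\diam(A)$.
\end{claim}
\begin{proof}[Claim Proof]
By Lemma~\ref{l:basic}(b) and (c), $N_S$ has a connected subgraph $H$ that contains all its nodes at positions of $A$ and satisfies $\ell(H)\leq3\mst(A)\leq3\sigma\diam(A)$. Among the edges in the claim, let $E_1$ be those in $F$, and let $E_2$ be those of positive load.

The graph $(F-E_1)\cup H$ is connected and spanning, so $\ell(E_1)\leq\ell(H)$. Next, replace every traversal of an edge of $E_2$ by a walk in $H$, and apply Lemma~\ref{l:load}. The resulting routed tour has length at most $\ell(T)-\ell(E_2)+\kappa\ell(H)$. Since $T$ is shortest, $\ell(E_2)\leq\kappa\ell(H)$.
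\end{proof}

For $x\in S$, define the \emph{box} $Q(x,j,t)$ as the set of nodes $(y,i)$ of $N_S$ with $d(x,y)\leq t$ and $i\leq j$. There is an integer $W=O(\kappa\sigma)$ for which the following statements hold.
\begin{enumerate}
\item[(i)] Every node has degree at most $W$ in $N_S$.
\item[(ii)] The box $Q(x,j,2^{j+1})$ is covered by at most $W$ nodes of level $j$ and at most $W$ boxes of the form $Q(y,j-1,2^{j-1})$. For $j=0$, no boxes are needed.
\item[(iii)] For some $t\in[2^j,2^{j+1}]$, at most $W$ edges of $\Gamma_S$ leave $Q(x,j,t)$.
\end{enumerate}
Statements (i) and (ii) follow from Property~\ref{pack}. In (ii), take for the sites $y$ a maximal set at pairwise distances at least $2^{j-1}$ among the sites within distance $2^{j+1}$ of $x$.

For (iii), choose $t$ uniformly at random. A vertical edge leaving the box starts at level $j$, so there are $O(\sigma)$ of them. A horizontal edge $f$ that can leave the box has level at most $j$, so both its ends are within distance $2^{j+6}$ of $x$. It leaves the box with probability at most $\ell(f)/2^j$. By Claim~\ref{c:light}, these edges have total length $O(\kappa\sigma2^j)$. So $O(\kappa\sigma)$ of them leave the box in expectation.

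Put $L_0=2W^2+2W$ and $L=L_0+1$.

\begin{claim}\label{c:dec}
The node set of $N_S$ has a decomposition in which every set is left by at most $L_0$ edges of $\Gamma_S$.
\end{claim}
\begin{proof}[Claim Proof]
Let $Z$ be a set of at least two nodes that is left by $b\leq L_0$ edges. It suffices to split $Z$ into two non-empty sets with the same bound. If $b\leq L_0-W$, we split off any single node, using (i).

Otherwise, let the \emph{mass} of a node of $Z$ be the number of edges at it that leave $Z$, and give all other nodes mass $0$. Each node has mass at most $W$, and the total mass is $b>2W^2+W$. Choose the least $j\geq0$ for which some box $Q(x,j,2^j)$ has mass at least $W$. Such a $j$ exists, since a box at the top level contains all nodes. Let $Q=Q(x,j,t)$ be the box given by (iii). By (ii) and the choice of $j$, its mass lies between $W$ and $2W^2$.

Thus $Z\cap Q$ and $Z\setminus Q$ both have mass at least $W$. In particular, both are non-empty and both have mass at most $b-W$. At most $W$ edges run between them, so each is left by at most $b$ edges.
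\end{proof}

We combine these decompositions, starting at the root cell. Apply Claim~\ref{c:dec} to the cell, letting each hub carry along all nodes below it. Apart from edges of $\Gamma_S$, only the bridge towards the parent of the cell can leave a set obtained in this way. When a set consists of a single hub $h$ and the nodes below it, split off $h$. Then split off $h_1,h_2,\dots$ in turn, each together with its cell graph and all nodes below the hubs of that cell. Separate each $h_a$ from those nodes, and continue recursively in its cell. The sets produced in these extra steps are left by at most $W+2\leq L$ edges. Hence $V(N)$ has a decomposition in which every set $Z$ is left by at most $L$ edges of $\Gamma$.

Since $F\subseteq\Gamma$, each set $Z\cap V_g$ belongs to $\cS$. An edge of $T$ that leaves $Z\cap V_g$ either has a bad end or is routed through an edge of $\Gamma$ leaving $Z$. So there are at most $\kappa L+2q$ such edges. After empty and repeated sets are dropped, the sets $Z\cap V_g$ form a decomposition of $V_g$. If $q>0$, we also split $V$ into $V_g$ and $V_b$, and decompose $V_b$ arbitrarily. Every subset of $V_b$ is left by at most $2q$ edges of $T$. Therefore, $T$ is admissible.
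\end{proof}

\begin{theorem}\label{t4}
Suppose that deleting at most $q$ vertices from $G$ leaves an instance whose heavy graph has clique number at most $k$. Then ALG.2 runs in time $|G|^{\mathrm{poly}(k+q)}$ and, with probability at least $1/2$, returns a tour of weight $O(\log(k+1))\cdot\OPT$. The constant in the ratio is absolute.
\end{theorem}
\begin{proof}
We first bound the weight. Consider the correct guess of $m$. By Lemmas~\ref{l:dp} and~\ref{l:adm} and by (\ref{eq:cost}), the returned tour weighs at most $\OPT$ plus the length of a shortest routed tour in $N$. By Lemma~\ref{l:length}, its expected weight is $O(\log(k+1))\cdot\OPT$. By Markov's inequality, it is at most three times this bound with probability at least $2/3$.

We next bound the running time. The number of guesses, the number of rounds, and the number of levels in each cell are all $O(\log(n\max w))$. Each round creates at most $n$ hubs, so $N$ has size polynomial in $|G|$. The numbers $L$ and $c$ are polynomial in $k+q$. Hence SETS and DP take time $|G|^{\mathrm{poly}(k+q)}$.
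\end{proof}

By Theorem~\ref{t3}, this ratio is optimal up to a constant factor, even for $q=0$, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

\section{Conclusion}
We have measured the distance from a metric by the clique number $k$ of the heavy graph. Among hereditary restrictions on this graph, a bound on $k$ is exactly what a constant approximation ratio requires, and the best ratio is $\Theta(\log k)$. Both algorithms rest on Lemma~\ref{l:load}, which takes over the role of shortcutting.

Two questions remain open.
\begin{enumerate}
\item Can the ratio $O(\log k)$ be achieved in FPT time, or deterministically?
\item For fixed $k$, is there a polynomial-time approximation scheme when $d$ is a planar metric or a Euclidean metric of fixed dimension?
\end{enumerate}

\appendix
\section{The Assumptions in Section~\ref{sec:main}}\label{app}

\textbf{The set $V_b$.} Given $k$ and $q$, we try all sets of at most $q$ vertices and test Property~\ref{prop} by enumeration. This takes $n^{O(k+q)}$ time. If $q\geq n$, we solve the instance exactly.

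\textbf{Positive weights.} Let $\beta$ be an integer upper bound on the ratio for positive weights, and put $w'=2\beta n\cdot w+1$. A tight edge stays tight, because every path between its ends has at least one edge. So Property~\ref{prop} still holds. A tour $T$ that is $\beta$-approximate for $w'$ satisfies $2\beta n\cdot w(T)\leq\beta(2\beta n\cdot\OPT+n)$. Hence $w(T)\leq\beta\cdot\OPT+1/2$, and by integrality $w(T)\leq\beta\cdot\OPT$.

\textbf{Sampling.} PARTITION only compares each radius with at most $n$ distances. The outcomes of these comparisons can be sampled in polynomial time with exponentially small error. The margin between the probabilities $2/3$ and $1/2$ in Theorem~\ref{t4} covers this error.

\end{document}
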